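\documentclass[a4paper,12pt,twoside,leqno,final]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{tha}{Theorem A}
\newtheorem*{thb}{Theorem B}

\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\f}{\frac}
\newcommand{\ov}{\overline}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\ze}{\zeta}
\renewcommand{\th}{\theta}
\newcommand{\ph}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\gr}{\mathfrak g}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}

\title[Fermat's Last Theorem in star-invariant subspaces]
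{The star-invariant subspaces in which\\ Fermat's Last Theorem holds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
By the $abc$ theorem for polynomials, the equation $f^n+g^n=h^n$ with $n\ge3$ has only
trivial polynomial solutions. Dyakonov asked whether this remains true in the
star-invariant subspaces $K^p_\th$ of the Hardy spaces. We describe all pairs $(\th,p)$
for which it does. Fermat's Last Theorem fails in $K^p_\th$ if and only if it fails for
cubes, and this happens if and only if $K^p_\th$ contains a non-null function that decays,
in a precise sense, like $\exp\big(-\f{\sqrt3}{2\pi}\log^2|z-\ze|\big)$ at two boundary
points $\ze$. The criterion covers the borderline case and has a counterpart for every
elliptic curve.
\end{abstract}

\maketitle

\section{Introduction}

The $abc$ theorem of Stothers \cite{St} and Mason \cite{M} bounds the degrees of coprime
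polynomials with $a+b=c$ by the number of distinct zeros of $abc$. Its best known
consequence is the following.

\begin{tha} If $n\ge3$ and the polynomials $f,g,h$ satisfy
\begin{equation}\label{eqn:fermat}
f^n+g^n=h^n,
\end{equation}
then they span a space of dimension at most one.
\end{tha}

Solutions with this last property will be called {\it trivial}. In \cite{D1}, Dyakonov
carried the $abc$ inequality over to analytic functions on a bounded domain, with Blaschke
products taking the part of polynomials. Theorem A cannot follow it all the way, since
\eqref{eqn:fermat} has many bounded analytic solutions on the unit disk $\D$. One needs a
substitute for the polynomials of bounded degree, and a natural one is the
{\it star-invariant subspace}
$$K^p_\th:=H^p\cap\bar z\th\ov{H^p},\qquad1\le p\le\infty,$$
of an inner function $\th$, the intersection being taken on the circle $\T$. For $\th=z^N$
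it consists of the polynomials of degree less than $N$. Let us say that {\it Fermat's Last
Theorem holds in $K^p_\th$} if, for every $n\ge3$, all solutions of \eqref{eqn:fermat} in
that space are trivial. Dyakonov \cite[Problem 2]{D2} asked whether it always does, and
suggested looking for an $abc$ theorem in $K^p_\th$.

The results in the literature are due to Garcia \cite{Ga1,Ga2}. They involve the
{\it boundary spectrum} of $\th$, the set of points of $\T$ across which $\th$ has no
analytic continuation.

\begin{thb} All solutions of \eqref{eqn:fermat} in $K^p_\th$ are trivial in each of the
following cases:

{\rm(a)} $n=3$ and the boundary spectrum of $\th$ has at most one point;

{\rm(b)} $n\ge4$ and the boundary spectrum of $\th$ has logarithmic capacity zero.
\end{thb}

In this paper we determine exactly when Fermat's Last Theorem holds in $K^p_\th$. The
answer is a linear condition on the space: no non-null element may decay at two boundary
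points at a certain explicit rate. Conditions of this kind are studied in the theory of
admissible majorants; see \cite{HM,BBH}. The size of the spectrum turns out not to be
decisive. For a singular inner function, the theorem holds precisely when the
underlying measure is a point mass. For the Blaschke product with zeros $\pm(1-q^k)$, the
answer changes at $q=e^{-\pi/\sqrt3}$. And the theorem holds for some Blaschke products
whose zeros accumulate at every point of $\T$.

The results are stated and discussed in Section 2. In Section 3 we turn a rapidly decaying
function into a solution, by composing theta functions with a logarithm; the use of elliptic
functions for the Fermat cubic is classical, cf.\ \cite{B}. The converse, which is the main
part of the paper, occupies Sections 4 and 5.

For the converse, we regard a solution as a pair of maps into the Fermat curve, one from
each side of $\T$. This point of view, and the use of the Riesz measure to control the two
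maps, go back to \cite{Ga1,Ga2}. There the maps are glued across the complement of the
spectrum, which for us may be empty. We study instead the difference of their Abelian
integrals, a measurable function on $\T$ with values in the period lattice. We show that
this function forces an associated inner function to have many zeros near two boundary
points, and we trade these zeros for decay. Along the way we use a density argument of
Kolyada \cite{K} and a quantitative form of the principle that an integer-valued function
of finite $H^{1/2}$ energy is constant; cf.\ \cite{Br}.

One limitation should be stated at once. We characterize the solvability of
\eqref{eqn:fermat} for $n=3$, and for some $n\ge3$. For an individual exponent $n\ge4$ we
obtain only a necessary condition, which neither contains Theorem B(b) nor follows from it.

\section{Curves of positive genus: results and discussion}

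Throughout, $\th$ is a nonconstant inner function and $1\le p\le\infty$. We refer to
\cite{G} for Hardy spaces, the Smirnov class $N^+$ and Frostman's theorem.

Given $c>0$, we say that $K^p_\th$ is {\it $c$-flat} if there are distinct points
$\ze_1,\ze_2\in\T$, a number $t>0$ and a non-null $f\in K^p_\th$ such that
\begin{equation}\label{eqn:flat}
f(z)\exp\left(c\log^2\f{t|z-\ze_1|}{|z-\ze_2|}\right)\in L^p(\T).
\end{equation}
This property becomes weaker when $c$ or $p$ decreases.

\begin{thm}\label{thm:fermat} The following are equivalent.

{\rm(i)} For some $n\ge3$, equation \eqref{eqn:fermat} has a nontrivial solution in $K^p_\th$.

{\rm(ii)} The equation $f^3+g^3=h^3$ has a nontrivial solution in $K^p_\th$.

{\rm(iii)} The space $K^p_\th$ is $\f{\sqrt3}{2\pi}$-flat.
\end{thm}

This is a special case of a statement about a smooth connected curve $X\subset\PP^N$.
A {\it nontrivial point of $X$ over $K^p_\th$} is a tuple $F=(f_0,\dots,f_N)$ of functions
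in $K^p_\th$, spanning a space of dimension at least two, that satisfies the homogeneous
equations of $X$. If $X$ has genus one, then $X\cong\C/\La$ for a lattice $\La$, and we put
$$c(X):=\f{\deg X}{4\pi}\cdot
\f{\min\{|\la|^2:\la\in\La\setminus\{0\}\}}{\operatorname{area}(\C/\La)}.$$

\begin{thm}\label{thm:curves} {\rm(a)} A curve $X$ of genus one has a nontrivial point over
$K^p_\th$ if and only if $K^p_\th$ is $c(X)$-flat.

{\rm(b)} If a curve of genus at least two has a nontrivial point over $K^p_\th$, then
$K^p_\th$ is $c$-flat for every $c>0$.
\end{thm}

Since $c(X)$ is arbitrarily small for suitable plane cubics, we also see that positive genus
rules out nontrivial points, for all smooth curves at once, exactly when $K^p_\th$ is
$c$-flat for no $c>0$.

\medskip
\noindent\textbf{Deduction of Theorem \ref{thm:fermat}.} The Fermat curve of degree $n$ is
smooth, of genus $(n-1)(n-2)/2$. The cubic has an automorphism of order three with a fixed
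point, so its lattice is hexagonal and
$$c(X)=\f3{4\pi}\cdot\f2{\sqrt3}=\f{\sqrt3}{2\pi}.$$
Part (a) of Theorem \ref{thm:curves} now shows that (ii) and (iii) are equivalent, and part
(b) shows that a nontrivial solution with $n\ge4$ implies (iii).

\medskip
The next proposition tests the criterion on three classes of inner functions.

\begin{prop}\label{prop:test} {\rm(a)} If the boundary spectrum of $\th$ has at most one
point, then $K^p_\th$ is $c$-flat for no $c>0$.

{\rm(b)} If the support of the singular measure of $\th$ has at least two points, then
$K^p_\th$ is $c$-flat for every $c>0$.

{\rm(c)} Let $p>1$, let $\th$ be an infinite Blaschke product with zeros $a_1,a_2,\dots$,
and put
$$\eps_k:=\sum_{j>k}(1-|a_j|),\qquad
\varkappa:=\limsup_{k\to\infty}\f1{k^2}\log\f1{\eps_k}.$$
There is a constant $C_p$ such that $K^p_\th$ is not $c$-flat when $c\varkappa>C_p$.
\end{prop}

Part (a) recovers Theorem B(a). By (a) and (b), {\it Fermat's Last Theorem holds for a
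singular inner function if and only if its measure is a point mass}. By (c), the theorem
holds if $p>1$ and $\varkappa=\infty$, and it holds for the exponents $n\ge4$ if $p>1$ and
$\varkappa>0$. Nothing is assumed here about the arguments of the zeros.

To produce flat functions, it is convenient to use the conformally invariant class
$$\K_I:=\{g\in H^\infty:I\bar g\in H^\infty\}$$
attached to an inner function $I$ on $\D$ or on the upper half-plane $\HH$. It is weak-star
closed in $L^\infty$, and $\K_{I_1}\K_{I_2}\subset\K_{I_1I_2}$. Suppose that a non-null
$g\in\K_\th$ satisfies $\log|g(z)|\le-(c'+o(1))\log^2|z-\ze_i|$ as $z\to\ze_i$ along $\T$,
for $i=1,2$. Then $g/(z-\ze_1)\in K^\infty_\th$, so $K^\infty_\th$ is $c$-flat for all $c<c'$.

\medskip
\noindent\textbf{Example 1.} Let $0<q<1$, and let $\th$ be the Blaschke product with zeros
$\pm(1-q^k)$, $k\ge1$. On $\T$ we have $\th=\ov E/E$, where
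$$E(z)=\prod_{k\ge1}\f{1-(1-q^k)^2z^2}{1-z^2},\qquad
\log|E(z)|\sim\f{\log^2|1-z^2|}{2\log(1/q)}\quad(z\to\pm1).$$
Here $E\in N^+$ and $1/E\in\K_\th$. Hence $K^p_\th$ is $c$-flat for $c<1/(2\log(1/q))$.
Conversely, suppose \eqref{eqn:flat} holds with $c>1/(2\log(1/q))$. Then
$\{\ze_1,\ze_2\}=\{1,-1\}$, because $f$ is analytic at the other points of $\T$. So $fE$ and
$\bar z\ov{fE}=(\bar z\th\bar f)E$ both lie in $N^+\cap L^p=H^p$, which forces $f=0$. Thus
Fermat's Last Theorem holds in $K^p_\th$ for $q<e^{-\pi/\sqrt3}\approx0.163$ and fails for
$q>e^{-\pi/\sqrt3}$.

\medskip
\noindent\textbf{Example 2.} The condition $\varkappa=\infty$ above cannot be relaxed to
$\varkappa>0$ when $n=3$. Let $b$ be the Blaschke product on $\HH$ with zeros
$a_k=e^{-k/2}(1+ie^{-k^2/16})$, and let $g(z)=\prod_{k\ge1}z/(z-\bar a_k)$. For small real
$x$ with $|x|=e^{-m}$, at most one pole is within $|x|/10$ of $x$. Its factor is at most
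$\exp(m^2/4+O(m))$, while the others contribute at most $\exp(-m^2+O(m))$. The partial
products are uniformly bounded on $\R$ for the same reason. So $g\in\K_b$ and
$\log|g(x)|\le-\f34m^2+O(m)$. Transplanting two copies of $b$ to two points of $\T$, we get a
Blaschke product with $\varkappa>0$ for which the Fermat cubic has nontrivial solutions.

\section{From flat functions to solutions}

Let $X$ have genus one, and let $\Pi:\C\to X$ be the covering map with period lattice $\La$.
We scale $\La$ so that its shortest non-null vector has length $1$, and put
$$\kappa:=\f{\pi\deg X}{2\operatorname{area}(\C/\La)},\qquad\text{so that}\qquad
c(X)=\f\kappa{2\pi^2}.$$
Lift $\Pi$ to an entire map $\Theta:\C\to\C^{N+1}\setminus\{0\}$. The Riesz measure of
$\log\|\Theta\|$ is periodic, with mass $\deg X$ in each cell, as is that of $\kappa|u|^2$.
After multiplying $\Theta$ by a zero-free entire function, we may therefore assume that
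\begin{equation}\label{eqn:theta}
\log\|\Theta(u)\|-\kappa|u|^2\quad\text{is $\La$-periodic.}
\end{equation}
Comparing moduli then gives the classical relations
\begin{equation}\label{eqn:quasi}
\Theta(u+\la)=\chi_\la\exp\big(2\kappa\bar\la u+\kappa|\la|^2\big)\Theta(u),
\qquad\la\in\La,\quad|\chi_\la|=1.
\end{equation}

\begin{lem}\label{lem:G} For each non-null $\la\in\La$ there are $u_0\in\C$ and a holomorphic
map $G:\C\setminus\{0\}\to\C^{N+1}\setminus\{0\}$ such that
$$[G(w)]=\Pi\Big(\f\la{2\pi i}\log w+u_0\Big),\qquad
\log\|G(w)\|=c(X)|\la|^2\log^2|w|+O(1).$$
\end{lem}

\noindent{\it Proof.} Write $k=\kappa|\la|^2$ and $\chi_\la=e^{i\beta}$. By \eqref{eqn:quasi},
the map $\Theta_1(v)=e^{-kv^2-i\beta v}\Theta(\la v)$ has period $1$. By \eqref{eqn:theta},
$$\log\|\Theta_1(v)\|=2k\Big(\Im v+\f\beta{4k}\Big)^2+O(1).$$
It remains to set $G(w)=\Theta_1\big(\f{\log w}{2\pi i}-\f{i\beta}{4k}\big)$.\quad\qed

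\medskip
\noindent{\it Proof of Theorem \ref{thm:curves}}(a), {\it sufficiency.} Suppose that
\eqref{eqn:flat} holds with $c=c(X)$. Let $w=w(z)$ be the M\"obius map of $\D$ onto $\HH$ with
$|w|=t|z-\ze_1|/|z-\ze_2|$, and take $G$ from Lemma \ref{lem:G} with $|\la|=1$. On $\HH$, the
components of $G(w)$ and of $\ov{G(\bar w)}$ are dominated by a constant times
$|\exp(c\log^2w)|$. This last function of $z$ is outer, since $\log^2w\in H^1$. So all these
components are in $N^+$. Put $F=f\,G(w)$. Then $F$ and
$\bar z\th\ov F=(\bar z\th\bar f)\,\ov{G(\bar w)}$ have their components in
$N^+\cap L^p=H^p$. Hence $F$ is a nontrivial point of $X$ over $K^p_\th$.\quad\qed

\medskip
The following lemma converts a piece of an inner function into a zero on the boundary. The
{\it mass} of an inner function on $\HH$ with bounded spectrum is the sum of the imaginary
parts of its zeros and the total mass of its singular measure $\mu$, the singular factor being
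written as $\exp\big(-i\int(z-s)^{-1}d\mu(s)\big)$.

\begin{lem}\label{lem:block} Let $b$ be an inner function on $\HH$ with spectrum in
$\{|z|\le r\}$ and mass $y$, where $0<y\le2r$. Then there is $g_b\in\K_b$ such that, with an
absolute constant $C_0\ge1$,
$$|g_b(x)|\le C_0\f{|x|}y\quad(x\in\R),\qquad
|g_b(z)-1|\le C_0\f r{|z|}\quad(|z|\ge2r).$$
\end{lem}

\noindent{\it Proof.} Normalize $b$ by $b(\infty)=1$. Then $1-|b(ir)|\gtrsim y/r$, and
$|b(z)-1|\lesssim y/|z|$ for $|z|\ge2r$. Both estimates therefore hold for
$$g_b(z):=\f{b(z)-b(ir)}{1-b(ir)}\cdot\f z{z-ir}.$$
This function is in $H^\infty$, and on $\R$ the product $b\,\ov{g_b}$ is a constant multiple of
$\big(1-\ov{b(ir)}\,b\big)z/(z+ir)\in H^\infty$.\quad\qed

\medskip
\noindent{\it Proof of Proposition \ref{prop:test}.} (a) Functions in $K^p_\th$ continue
analytically across $\T$ off the boundary spectrum. So the $f$ in \eqref{eqn:flat} would be
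analytic at one of the points $\ze_i$ and vanish there to infinite order.

(b) A singular measure has infinite symmetric derivative almost everywhere with respect to
itself, so there are two such points. Move either one to $0\in\partial\HH$, and let $\mu$ be
the singular measure there. Fix $d>2c$ and put $\rho_k=e^{-k/d}$. For $k\ge k_0$ we have
$\mu([-\rho_k,\rho_k])\ge\sum_{l\ge k}\rho_l$. Handing out the mass from the origin outwards,
we find measures $\mu_k$ on $[-\rho_k,\rho_k]$, of mass $\rho_k$, with
$\sum_{k\ge k_0}\mu_k\le\mu$. Apply Lemma \ref{lem:block} to the corresponding singular
functions $b_k$. The partial products of $g=\prod g_{b_k}$ are uniformly bounded on $\R$, the
product tends to $1$ at infinity, and
$$\log|g(x)|\le\sum_{\rho_k\ge|x|/2}\log\f{C_0|x|}{\rho_k}+O(1)
=-\f d2\log^2|x|+O(|\log|x||)$$
as $x\to0$. For large $k_0$ the two points use disjoint parts of the measure. The product of the
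two functions thus lies in $\K_\th$, and $K^\infty_\th$ is $c$-flat.

(c) We may assume $p\le2$. Let $f$ satisfy \eqref{eqn:flat}. Write $\th=B_kC_k$, where $B_k$ has
the zeros $a_1,\dots,a_k$ and $C_k(0)\ge0$, so that $\|C_k-1\|_2^2\le2\eps_k$. With $P_+$ the
Riesz projection, put $f_k=f-B_kP_+(\ov B_kf)$. Then $f_k=p_k/\prod_{j\le k}(1-\bar a_jz)$ for a
polynomial $p_k$ of degree less than $k$. Since $P_+(\bar\th f)=0$, we have
$P_+(\ov B_kf)=P_+\big((C_k-1)\bar\th f\big)$. The inequalities of M.~Riesz and H\"older now give
$\|f-f_k\|_1\lesssim\eps_k^\beta$ for some $\beta=\beta(p)>0$. Hence, on at least half of the arc
of small length $r$ centered at $\ze_1$,
$$|f_k|\lesssim r^{-1}\big(\eps_k^\beta+e^{-\f c2\log^2r}\big).$$
The Tur\'an--Nazarov inequality \cite{N} says that
$\max_\T|p_k|\le(C/|A|)^k\sup_A|p_k|$ for every set $A\subset\T$ of positive length $|A|$, with
$C$ absolute. Taking $r=e^{-4k/c}$, we obtain
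$$\max_{|z|\le1/2}|f_k|\le e^{4k^2/c+O(k)}\big(\eps_k^\beta+e^{-8k^2/c}\big).$$
If $c\varkappa>4/\beta$, this tends to $0$ along a subsequence, and $f=0$.\quad\qed

\section{From solutions to flat functions}

From now on, $X$ has positive genus and $F$ is a nontrivial point of $X$ over $K^p_\th$. The
constants in $\lesssim$, $\asymp$ and $O(\cdot)$ may depend on $X$, on $F$ and on the choices
made in this section.

The components of $F$ and of $\bar z\th\ov F$ are in $H^p$. Removing their greatest common inner
divisors $J_1$ and $J_2$, write
$$F=J_1F_1,\qquad\bar z\th\ov F=J_2F_2.$$
The vectors $F_1$ and $F_2$ do not vanish in $\D$. The map $\ph:=[F_1]$ is holomorphic and
nonconstant, the map $\psi:=[\ov{F_2}]$ is antiholomorphic, and the two have the same boundary
values almost everywhere. Both take values in $X$. Indeed, if a homogeneous polynomial $P$
vanishes on $X$, then $\ov{P(\ov{F_2})}$ is a function in $N^+$ with zero boundary values.

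Embed $X$ in its Jacobian $\C^\nu/\La$ by the Abel--Jacobi map, with $\La$ scaled so that its
shortest non-null vector has length $1$. Let $\Phi,\Psi:\D\to\C^\nu$ be lifts of $\ph,\psi$.
We write $\om_z$ for harmonic measure at $z$ and $\gr(z,a)$ for the Green function. For
$x,y\in\PP^N$ we put $\cos(x,y):=|\langle x,y\rangle|/(\|x\|\|y\|)$.

\begin{lem}\label{lem:main} The components of $\Phi$ and $\ov\Psi$ are in $H^2$, and the
boundary function $\ga:=\Phi-\Psi$ is nonconstant and takes values in $\La$. Let
\begin{equation}\label{eqn:V}
V(z):=\min_{v\in\C^\nu}\int|\ga-v|^2d\om_z
=\f12\iint|\ga(s)-\ga(t)|^2d\om_z(s)\,d\om_z(t).
\end{equation}
There are an outer function $O\in H^p$, an inner function $I$ and a function $U\asymp V$ such that
\begin{equation}\label{eqn:I}
O\,\K_I\subset K^p_\th\qquad\text{and}\qquad|I|=\cos(\ph,\psi)\,e^{-U}\quad\text{in }\D.
\end{equation}
\end{lem}

\noindent{\it Proof.} Let $O$ be the outer function with modulus $\|F\|$, and let
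$h=\langle F_1,\ov{F_2}\rangle$. Then $h\in H^{p/2}$, and $J_1J_2h=\bar z\th|O|^2$ on $\T$. So
$h=IO^2$ with $I$ inner, and $\bar z\th\ov O=J_1J_2IO$. For $g\in\K_I$ we get
$\bar z\th\ov{Og}=J_1J_2O\cdot I\bar g\in H^p$, which proves the inclusion in \eqref{eqn:I}. The
equality holds with $U=U_1+U_2$, where $U_i=\log(|O|/\|F_i\|)$.

Each $U_i$ is finite, nonnegative and superharmonic, with zero boundary values almost everywhere.
Its greatest harmonic minorant is therefore $\log(1/|S|)$ for a singular inner function $S$. This
$S$ divides $F_i$, so it is constant. Thus $U_i$ is the Green potential of the Riesz measure of
$\log\|F_i\|$, which is the pull-back of the Fubini--Study area of $X$. On the compact curve $X$,
that area is comparable to the one induced by the Jacobian. Hence, by the Littlewood--Paley identity,
$$U_1(z)\asymp\int_\D\gr(z,a)|\Phi'(a)|^2dA(a)=\f\pi2\int|\Phi-\Phi(z)|^2d\om_z,$$
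and similarly for $U_2$ and $\ov\Psi$. In particular, $\Phi$ and $\ov\Psi$ are in $H^2$. Since
$\ph=\psi$ almost everywhere on $\T$, we have $\ga\in\La$ there. Finally, $\Phi-\Phi(z)$ and
$\Psi-\Psi(z)$ are orthogonal in $L^2(\om_z)$, so $V(z)$ is the sum of their squared norms. This
gives $U\asymp V$, and $V>0$ because $\Phi$ is nonconstant.\quad\qed

\medskip
Call $\ze\in\T$ a {\it wall} if $\liminf_{r\to1}V(r\ze)>0$. The argument in the next lemma is
Kolyada's \cite{K}.

\begin{lem}\label{lem:wall} On an open arc that contains no wall, $\ga$ is constant almost
everywhere.
\end{lem}

\noindent{\it Proof.} Suppose not, and parametrize the arc by length. There is a union $A$ of
level sets of $\ga$ with a density point $s_0$, whose complement has a density point $s_1>s_0$,
both in the arc. The function $\int_{s_0}^s(1_A-\f12)$ has derivative $\f12$ at $s_0$ and $-\f12$
at $s_1$. So its maximum over $[s_0,s_1]$ is attained at an interior point $s_*$. For small $r$,
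the set $A$ fills at least half of $(s_*-r,s_*)$, and its complement fills at least half of
$(s_*,s_*+r)$. Since $V(z)\ge\om_z(A)(1-\om_z(A))$, the point $s_*$ is a wall.\quad\qed

\medskip
It follows that there are at least two walls; fix two of them, $\ze_1$ and $\ze_2$. Put
$r_j=e^{-j}$. For almost every $\xi$ with $|\xi|<1/4$, Frostman's theorem shows that
$$B:=\f{I-\xi}{1-\bar\xi I}$$
is a Blaschke product. By the Borel--Cantelli lemma, for almost every $\xi$ we also have
$$\Big|I\Big(\f{1-r_j}{1+r_j}\ze_i\Big)-\xi\Big|\ge\f1j\qquad(i=1,2)$$
for all large $j$. Fix such a $\xi$. Since $1-|B|^2\asymp1-|I|^2$, we obtain from \eqref{eqn:I}
\begin{equation}\label{eqn:B}
\log\f1{|B|}\gtrsim\min(V,1).
\end{equation}
If $g\in\K_B$, then $I\,\ov{(1-\bar\xi I)g}=(1-\bar\xi I)B\bar g\in H^\infty$. Hence
\begin{equation}\label{eqn:incl}
(1-\bar\xi I)\,O\,\K_B\subset K^p_\th.
\end{equation}

The heart of the matter is the following local statement, proved in Section 5.

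\begin{prop}\label{prop:local} Let $c=c(X)$ if $X$ has genus one, and let $c>0$ be arbitrary
otherwise. Let $\ze$ be $\ze_1$ or $\ze_2$. Then there are a subproduct $B_\ze$ of $B$, with zeros
in a prescribed neighborhood of $\ze$, a non-null $g\in\K_{B_\ze}$ and a number $M$ such that
$$|g(z)|\lesssim|z-\ze|^{-M}\exp\big(-c\log^2|z-\ze|\big),\qquad z\in\T.$$
\end{prop}

\noindent{\it Proof of Theorem \ref{thm:curves}}(b) {\it and of the necessity in} (a). Apply the
proposition at $\ze_1$ and $\ze_2$, with disjoint neighborhoods, to get $g_1$ and $g_2$. Then
$g_1g_2\in\K_B$. If the genus is at least two, $c$ is arbitrary, and (b) follows from \eqref{eqn:incl}.

Let the genus be one, and suppose first that there is a third wall $\ze_3$. We take the two
neighborhoods to be at a positive distance from it. By \eqref{eqn:B}, the zeros of $B$ accumulate
at $\ze_3$, so infinitely many of them are unused. For an unused zero $a$, the function
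$(z-\ze_i)/(1-\bar az)$ lies in the class $\K$ of the corresponding Blaschke factor. Multiplying
$g_1g_2$ by finitely many such functions, we gain any prescribed power of $|z-\ze_1||z-\ze_2|$ and
stay in $\K_B$. By \eqref{eqn:incl}, this gives \eqref{eqn:flat} with $c=c(X)$ and $t=1$.

Suppose now that $\ze_1$ and $\ze_2$ are the only walls. Let $w$ be a M\"obius map of $\D$ onto
$\HH$ that sends them to $0$ and $\infty$. By Lemma \ref{lem:wall}, $\ga=\ga_+$ for $w>0$ and
$\ga=\ga_++\la$ for $w<0$, where $\ga_+,\la\in\La$ and $\la\ne0$. The harmonic extension of $\ga$
is $\Phi-\Psi$, so
$$\Phi=\f\la{2\pi i}\log w+u_1,\qquad\Psi=\f\la{2\pi i}\log\bar w+u_1-\ga_+$$
for some $u_1\in\C$. With $G$ from Lemma \ref{lem:G}, we have $\ph=[G(\tau w)]$ and
$\psi=[G(\tau\bar w)]$ for some $\tau\ne0$. Thus
$$F=f\,G(\tau w),\qquad\bar z\th\ov F=f^*\,\ov{G(\tau\bar w)},$$
where $f$ and $f^*$ are analytic in $\D$. Both are in $H^p$, since $\|G\|$ is bounded below, and
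$f^*=\bar z\th\bar f$ on $\T$. So $f\in K^p_\th$. Finally, $|\la|\ge1$ gives
$|f|\exp(c(X)\log^2|\tau w|)\lesssim\|F\|\in L^p$, which is \eqref{eqn:flat}.\quad\qed

\section{The zeros near a wall}

It remains to prove Proposition \ref{prop:local}. We transplant everything to $\HH$ by the map
$z\mapsto i(\ze-z)/(\ze+z)$, keeping the notation. For large $j$ we then have
\begin{equation}\label{eqn:axis}
V(ir_j)\gtrsim1,\qquad\sum_a\gr(ir_j,a)=\log\f1{|B(ir_j)|}\lesssim\log j.
\end{equation}
Here and below, $a$ runs through the zeros of $B$, with multiplicities. We shall use the
elementary facts
\begin{equation}\label{eqn:green}
\f{2\Im z\Im a}{|z-\bar a|^2}\le\gr(z,a)\le\f{2\Im z\Im a}{|z-a|^2},\qquad
\int_\R\gr(x+iy,a)\,dx=2\pi\min(y,\Im a).
\end{equation}
All indices $j$ are assumed to be large, and no implied constant depends on them. Put
$$S_j:=\{z\in\HH:r_{j+1}<|z|\le r_j\},\qquad\delta_j:=\exp(-j^{1/4}),\qquad
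R_j:=\lceil\log^3j\rceil.$$
A {\it block} in $S_j$ is a finite collection of zeros in $S_j$ with
$\delta_jr_j\le\sum\Im a\le2r_j$. The index $j$ is {\it rich} if $S_j$ contains $R_j$ disjoint
blocks, and {\it poor} otherwise. It is {\it calm} if all $l$ with $|l-j|\le20\log j$ are poor.

Rich indices will supply more zeros than we need. At calm indices, $\ga$ will turn out to be
almost a step function, and there the zeros can be counted exactly.

\begin{lem}\label{lem:poor} Suppose that $j-2,\dots,j+2$ are poor, and let
$J^\pm=\pm[r_{j+2},r_j]$. Then $V(ir_j)\lesssim R_j^3$, and there are $\ga_\pm\in\La$ such that
$$\int_{J^\pm}|\ga-\ga_\pm|^2dx\le j^{-20}r_j.$$
\end{lem}

\noindent{\it Proof.} Write $y=\delta_jr_j$, $R=R_j$ and $J=J^+\cup J^-$. Give a zero $a\in S_l$
the weight $\min(1,\Im a/(\delta_lr_l))$. A minimal collection of total weight at least $1$ is a
block, and its weight is less than $2$. So if $l$ is poor, the total weight in $S_l$ is at most
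$2R_l$. By \eqref{eqn:green}, the zeros in $S_{j-2},\dots,S_{j+2}$ contribute $O(yR)$ to
$\int_J\log(1/|B(x+iy)|)\,dx$. For the remaining zeros and $x\in J$ we have
$\gr(x+iy,a)\lesssim(y/r_j)\,\gr(ir_j,a)$, so by \eqref{eqn:axis} they contribute $O(y\log j)$.
In view of \eqref{eqn:B},
$$\int_J\min(V(x+iy),1)\,dx\lesssim yR.$$
In particular, each $x\in J$ is within $O(yR)$ of a point $x'$ with $V(x'+iy)<1$. Comparing Poisson
kernels in \eqref{eqn:V}, we get $V(x+iy)\lesssim R^2$. Hence $\int_JV(x+iy)\,dx\lesssim yR^3$.
Insert the double integral from \eqref{eqn:V} and keep only those $x$ with $|x-s|\le y$. This yields
\begin{equation}\label{eqn:energy}
\int_J\int_\R\f{|\ga(s)-\ga(t)|^2}{y^2+(s-t)^2}\,dt\,ds\lesssim R^3.
\end{equation}
The denominator is $O(r_j^2+t^2)$. So $\int|\ga-\ga(s)|^2d\om_{ir_j}\lesssim R^3$ for some
$s\in J$, which proves the first claim.

Now let $A\subset J^+$ be a union of level sets of $\ga|_{J^+}$, let $A'=J^+\setminus A$, and let
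$\eps=\min(|A|,|A'|)$. For $0<h\le\eps$, the pairs $(s,t)\in A\times A'$ with $|s-t|\le h$ have
measure at least $h^2/4$. This is clear if some subinterval of $J^+$ of length $h$ is exactly half
filled by $A$. Otherwise, by continuity, one of the two sets, say $A'$, fills more than half of
each such subinterval, and the measure is at least $|A|h/2$. Consequently, if $\eps>y$,
$$\int_A\int_{A'}\f{ds\,dt}{y^2+(s-t)^2}\ge\int_0^\eps\f{h^2}4\cdot\f{2h\,dh}{(y^2+h^2)^2}
\ge\f18\log\f\eps y.$$
By \eqref{eqn:energy}, we have $\eps\le\eps_0:=ye^{CR^3}$ for every $A$. Since $\eps_0$ is much
smaller than $r_j$, some level set has measure greater than $\eps_0$; otherwise a union of level
sets would have measure in $(\eps_0,2\eps_0]$. So $\ga$ takes a single value $\ga_+$ on $J^+$ off a
set of measure at most $\eps_0$. For every $t\in J^+$, the integral of $(y^2+(s-t)^2)^{-1}$ over
$\{s\in J^+:\ga(s)=\ga_+\}$ is then at least $1/(5\eps_0)$. Using \eqref{eqn:energy} once more,
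we find
$$\int_{J^+}|\ga-\ga_+|^2dt\lesssim\eps_0R^3=r_jR^3\exp(-j^{1/4}+CR^3),$$
which is less than $j^{-20}r_j$ for large $j$. The interval $J^-$ is treated in the same
way.\quad\qed

\begin{lem}\label{lem:calm} Let $j$ be calm, let $\sigma$ be the function equal to $\ga_\pm$ on
$\R_\pm$, and put $\la=\ga_--\ga_+$. Then $1\le|\la|^2\lesssim R_j^3$. For
$r_{j+2}\le|z|\le r_{j-1}$ and $\Im z\ge|z|/j$, we have
\begin{equation}\label{eqn:close}
\int|\ga-\sigma|^2d\om_z\lesssim j^{-9}
\end{equation}
and
\begin{equation}\label{eqn:deriv}
z\,\partial\Phi(z)=\f\la{2\pi i}+O(j^{-3}),\qquad
\bar z\,\bar\partial\Psi(z)=\f\la{2\pi i}+O(j^{-3}).
\end{equation}
Consecutive calm indices have the same $\ga_\pm$. If the genus is at least two, there are only
finitely many calm indices.
\end{lem}

\noindent{\it Proof.} Let $D=\lfloor20\log j\rfloor-2$. Lemma \ref{lem:poor} applies to every $l$
with $|l-j|\le D$. The intervals for consecutive $l$ overlap substantially, so $\ga_\pm$ do not
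depend on $l$. Each of the sets $\{\ga=\ga_\pm\}$ has $\om_{ir_l}$-measure bounded below. Hence both
$|\la|^2$ and $\int|\ga-\sigma|^2d\om_{ir_l}$ are $O(V(ir_l))=O(R_j^3)$.

The range $r_{j+D}\le|x|\le r_{j-D}$ contributes $O(Dj^{-20})$ to $\int|\ga-\sigma|^2d\om_{ir_j}$.
Outside this range, $\om_{ir_j}\lesssim e^{-D}(\om_{ir_{j+D}}+\om_{ir_{j-D}})$, so the rest is
$O(j^{-20}R_j^3)$. The integral is therefore at most $j^{-10}$. By \eqref{eqn:axis}, this forces
$\la\ne0$. It also gives \eqref{eqn:close}, because $\om_z\lesssim j\,\om_{ir_j}$. The harmonic
extensions of $\ga$ and $\sigma$ are $\Phi-\Psi$ and $\ga_++\f\la{2\pi i}(\log z-\log\bar z)$.
So \eqref{eqn:deriv} follows from \eqref{eqn:close} and the gradient estimate for Poisson integrals.

Finally, let the genus be at least two, and suppose that there are infinitely many calm indices. The
Schwarz--Pick lemma gives $|\Phi'(z)|\lesssim1/\Im z$, so $\la$ stays bounded. Along a subsequence,
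$\la$ is fixed and $\ph(ir_j)$ tends to some $x_0\in X$. By \eqref{eqn:deriv}, the point $x_0+v\la$
of the Jacobian lies in $X$ for all small $v\in\C$, and hence for all $v\in\C$. This is a nonconstant
holomorphic map of $\C$ into a hyperbolic curve, which is impossible.\quad\qed

\begin{lem}\label{lem:count} Let $X$ have genus one, let $j_0,\dots,j_1$ be consecutive calm
indices, and put $\Ga=|\la|^2$. Let $\eta=\eta_0/\Ga$, where $\eta_0>0$ is a small constant
depending on $X$. Then, for $j_0\le t\le j_1+1$, the function $B$ has at least
$$2c(X)\Ga(t-j_0)-O(\Ga\log2\Ga)$$
zeros in the region $\{e^{-t}<|z|\le e^{-j_0},\ \eta<\arg z<\pi-\eta\}$.
\end{lem}

\noindent{\it Proof.} The boundary of the region consists of two arcs and two radial sides. We may
shrink the region slightly so that $B$ has no zeros on the arcs. Adding a lattice vector to $\Psi$,
we may assume $\ga_+=0$ and $\ga_-=\la$. With $\Theta$ as in Section 3, set
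$$Q(u,v):=\langle\Theta(u),\Theta(v)\rangle e^{-2\kappa u\bar v},\qquad
Q_0(z):=Q(\Phi(z),\Psi(z)).$$
The function $Q_0$ is holomorphic. By \eqref{eqn:quasi}, $Q(u+\la',v+\la')=Q(u,v)$ for
$\la'\in\La$. Since $Q(u,u)>0$, the real part of $Q(u,v)$ is positive whenever $|u-v|$ is small.
We also have
\begin{equation}\label{eqn:Q}
Q(u+\la,v)=\chi_\la\exp\big(\kappa\Ga+2\kappa(\bar\la u-\la\bar v)\big)Q(u,v).
\end{equation}

Since $\Ga\lesssim R_j^3$, Lemma \ref{lem:calm} applies in the whole sector
$\eta/2\le\arg z\le\pi-\eta/2$, for the radii in question. By \eqref{eqn:close},
$\int|\ga-\ga_\pm|^2d\om_z\lesssim\eta_0+j^{-9}$ on the right and left side, respectively. So $V$ is
small on both sides, $\Phi-\Psi$ is small on the right one, and $\Phi-\Psi-\la$ is small on the left
one. By \eqref{eqn:I}, we have $|I|\ge1/2$ on both sides, provided $\eta_0$ is small enough. There
$|B|\ge1/5$, and $\arg(B/I)$ is bounded.

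We now follow $\arg Q_0$ along the sides. On the right side it is bounded. On the left side, by
\eqref{eqn:Q}, it equals $2\kappa\Im\big(\bar\la(\Phi+\Psi)\big)$ up to a constant and a bounded
term. The positive orientation runs inwards along that side. So by \eqref{eqn:deriv}, the total
increment of $\arg Q_0$ along the two sides is
\begin{equation}\label{eqn:incr}
\f{2\kappa\Ga}\pi(t-j_0)+O(\Ga)=2\pi\cdot2c(X)\Ga(t-j_0)+O(\Ga).
\end{equation}

Next, \eqref{eqn:theta} gives $|Q_0|\asymp\cos(\ph,\psi)\exp(\kappa|\Phi-\Psi|^2)$. Together with
\eqref{eqn:I}, this shows that $I/Q_0$ is holomorphic and zero-free, with
$$\log|I/Q_0|=-U-\kappa|\Phi-\Psi|^2+O(1).$$
In the larger sector this harmonic function is $O(\Ga)$, by \eqref{eqn:close}. Its gradient on the
arcs is thus $O(\Ga/\Im z)$, and the increment of $\arg(I/Q_0)$ along them is $O(\Ga\log2\Ga)$. The
same then holds for the increment along the two sides. Therefore, \eqref{eqn:incr} also gives the
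increment of $\arg B$ along the sides, up to $O(\Ga\log2\Ga)$.

It remains to bound the increment of $\arg B$ along one of the arcs, say of radius $\rho$ and with
endpoints $z_1,z_2$. For a zero $a$, let $\Delta=\min_i|z_i-\bar a|$; this is the distance from
$\bar a$ to the arc. We claim that the factor $(z-a)/(z-\bar a)$ contributes
$O(\rho\Im a/\Delta^2)$. If $\Im a\le\Delta/4$ or $\Delta\ge4\rho$, then $|z-a|\ge\Delta/2$ on the
arc, and the claim follows by integrating the logarithmic derivative. Otherwise
$\rho\Im a/\Delta^2\ge1/16$, and the contribution is $O(1)$. By \eqref{eqn:green}, the sum over all
zeros is at most a constant times
$$\f1\eta\Big(\log\f1{|B(z_1)|}+\log\f1{|B(z_2)|}\Big)=O(\Ga).$$
The argument principle completes the proof.\quad\qed

\medskip
\noindent{\it Proof of Proposition \ref{prop:local}.} Fix a large $j_*$. In particular, the $S_j$
with $j\ge j_*$ should lie in the prescribed neighborhood, and if the genus is at least two, no
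$j\ge j_*$ should be calm. A {\it run} is a maximal interval of calm indices $j\ge j_*$. For each rich
$j\ge j_*$, select $R_j$ disjoint blocks in $S_j$. For each $j$ in a run, select every zero in $S_j$
with $\eta<\arg a<\pi-\eta$, where $\eta$ is as in Lemma \ref{lem:count}. Such a zero is a block by
itself. Since calm indices are poor, at most $R_j$ blocks are selected in any $S_j$.

Let $b_k$ be the finite Blaschke products formed from the selected blocks, and let $B_\ze$ be their
product. If $b_k$ comes from $S_{j_k}$ and has mass $y_k$, put
$$e_k:=\log(C_0/y_k),\qquad N(t):=\#\{k:e_k\le t\}.$$
Note that $j_k-1\le e_k\le j_k+2j_k^{1/4}$. With $d=2c$, we claim that
\begin{equation}\label{eqn:N}
\int_0^mN(t)\,dt\ge\f d2m^2-O(m).
\end{equation}

For a zero $a$ selected in a run, $e_k\le\log(1/|a|)+O(\log2\Ga)$. If the run consists of
$j_0,\dots,j_1$, where $j_1$ may be infinite, then $\Ga\ge1$ and $\log2\Ga\lesssim\log j_0$. By Lemma
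\ref{lem:count}, its contribution to $N(t)$ for $t\ge j_0$ is at least
$$d\big(\min(t,j_1+1)-j_0\big)-O(\log j_0).$$
Each run, except possibly the first, is preceded by an index that is not calm. So $N(t)$ falls short
of $dt$ by at most $O(1)$, plus $O(\log j)$ for every index $j\le t$ that is not calm. This is also true,
trivially, when there are no runs. Each such $j$ lies within $21\log l$ of a rich index $l$, and we
charge its loss to $l$. The total charge on $l$ is $O(\log^2l)$. On the other hand, $l$ supplies $R_l$
blocks that have not yet been counted. Thus
$$N(t)\ge dt-C+\sum_{l\ge j_*\text{ rich}}
\Big(R_l\,1_{\{t\ge l+2l^{1/4}\}}-C\log^2l\cdot1_{\{t\ge l-l^{1/4}\}}\Big).$$
We have $R_l\ge2C\log^2l$ for all but finitely many $l$. For those $l$ that satisfy this, the integral
of the $l$th term over $[0,m]$ is nonnegative if $m\ge l+5l^{1/4}$, and it is zero if $m<l-l^{1/4}$.
There remain $O(m^{1/4})$ terms, each with integral at least $-O(m^{1/4}\log^2m)$. This proves
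\eqref{eqn:N}.

Now let $g:=\prod_kg_{b_k}$, with the factors given by Lemma \ref{lem:block} for $r=r_{j_k}$. Since
$\sum_jR_jr_j<\infty$, the product converges locally uniformly on $\ov\HH\setminus\{0\}$, and it tends
to $1$ at infinity. Let $x$ be real, with $r_{m+1}<|x|\le r_m$. We use the first estimate of Lemma
\ref{lem:block} when $j_k\le m+1$, and the second one otherwise. This gives
$$\log|g(x)|\le\sum_{j_k\le m+1}(e_k-m)+O(R_m).$$
The terms with $e_k\le m$ add up to $-\int_0^mN(t)\,dt$. The others come from $O(m^{1/4})$ values of
$j_k$, so they add up to $O(m^{1/2}R_m)$. By \eqref{eqn:N},
\begin{equation}\label{eqn:final}
\log|g(x)|\le-cm^2+O(m).
\end{equation}

The same estimate applies to the partial product over $j_k\le n$, as long as $m<n$. For $m\ge n$, the
logarithm of that partial product's modulus is at most $\sum_{j_k\le n}(e_k-n+1)$, which is the
sum just estimated for $m=n-1$. So the partial products are uniformly bounded on $\R$. They belong to
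$\K_{B_\ze}$, and hence so does $g$. Returning to the disk, we obtain the required inequality from
\eqref{eqn:final}.\quad\qed

\medskip

\end{document}
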